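# The exact rate of the mean-field limit for integrate-and-fire neurons with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly, Petronilia, Reisinger and Søjmark proved that a network of $N$ integrate-and-fire neurons with common noise converges in law to the solution of a stochastic Fokker–Planck equation. We show that the error, taken uniformly over bounded time intervals and along the same common noise, is of exact order $N^{-1/2}$ in probability. The correlation with the common noise may depend on the state of the network. The coefficients need only be Lipschitz, the refractory law is arbitrary, and our only condition on the initial law is also necessary for this rate. For differentiable interactions, the fluctuations are asymptotically Gaussian given the common noise.

## 1 Introduction

In an integrate-and-fire network, each membrane potential diffuses until it reaches a threshold. The neuron then spikes, excites the others, and is reset after a refractory period. If the neurons share part of their input noise, a large population is described by a stochastic Fokker–Planck equation. Hambly, Petronilia, Reisinger and Søjmark [1, 2] proved this for a general version of the model of Ostojic, Brunel and Hakim [3]. Their proof uses compactness and gives no estimate of the error. Here we determine its size.

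### 1.1 Existing literature

Without common noise, mean-field limits were studied in [4] for instantaneous spike transmission and in [5] for gradual transmission. The analysis in [1] builds on the $H^{-1}$ energy method developed for absorbed particles in [6, 7].

Rates and Gaussian fluctuations are known for diffusions with common noise and no threshold [8, 9]. Change-of-measure arguments give rates for irregular, path-dependent interactions in the drift [10, 11], but they do not cover an interaction in the noise coefficients. For interaction through hitting times, Blore, Flynn and Hambly [12] prove the rate $N^{-1/2}$ and a central limit theorem for the supercooled Stefan particle system under weak feedback. That system has neither common noise nor resets.

### 1.2 Key contributions and overview of the approach

We strengthen the mean-field limit theorem of [1] to a two-sided estimate of the error, and we weaken its hypotheses as follows.

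| | In [1] | Here |
|---|---|---|
| Drift and volatility | $C^2$ in space, volatility $C^1$ in time | Lipschitz in space |
| Transmission kernel | in $W^{1,1}_0$ | of bounded variation |
| Refractory law | density in $W^{1,1}_0$ | any law on $[0,\infty]$ |
| Initial law | $L^2$ density, Gaussian tails | $\int_0^\infty\sqrt{\mathbb P(\lvert X_0\rvert>x)}\,dx<\infty$ |

In particular, exponential synapses, fixed or zero refractory periods, and Dirac initial conditions are now covered.

As in [1, 6, 7], we estimate the antiderivative of the difference of two measures. The dissipation in that estimate is an $L^2$ norm, which is infinite for an empirical measure. We therefore mollify at a scale proportional to the distance from the threshold, which keeps the equation coercive.

An energy estimate alone does not control the spike count uniformly in time. For that we prove an $L^p$ estimate with $p>4$ by a level-set argument of De Giorgi type. Other $L^p$ theories for SPDEs with boundary conditions are developed in [13, 14]. The noise in the resets is handled by a decomposition from queueing theory, due to Krichagina and Puhalskii [15].

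Our error bounds hold in probability. We do not prove moment bounds, and, like [1], we do not treat instantaneous transmission.

## 2 Main results

Let $X^i\ge0$ be the distance of neuron $i$ from the threshold, so that the potential in [1] is $-X^i$. While $X^i_t>0$,
$$
dX^i_t=b(t,X^i_t,\nu^N_t,\mathfrak f^N_t)\,dt+\sigma(t,X^i_t)\Big(\rho^N_t\,dW^0_t+\sqrt{1-(\rho^N_t)^2}\,dW^i_t\Big),\qquad \rho^N_t=\rho(t,\nu^N_t,\mathfrak f^N_t). \tag{2.1}
$$
At its $k$-th hitting time $\tau^i_k$ of zero, the neuron spikes. It stays at zero for a time $\varsigma^i_k$ and then restarts from $\xi^i_k$. We call $(\xi^i_k,\varsigma^i_k)$ the *mark* of the spike. With $J^i_t=\#\{k:\tau^i_k\le t\}$, put
$$
\nu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}1_{\{X^i_t>0\}},\qquad F^N_t=\frac1N\sum_{i=1}^NJ^i_t,\qquad \mathfrak f^N_t=\int_{[0,t]}\mathfrak K(t-s)\,dF^N_s .
$$

### 2.1 Assumptions and Notation

For finite measures with finite first moments, let
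$$
d_0(\mu,\tilde\mu)=\sup\{\langle\mu-\tilde\mu,\phi\rangle:\operatorname{Lip}\phi\le1,\ |\phi(0)|\le1\}.
$$
For measures on $(0,\infty)$, this equals $|(\mu-\tilde\mu)(0,\infty)|+\int_0^\infty|(\mu-\tilde\mu)(x,\infty)|\,dx$.

**Assumption 2.1.** The coefficients are measurable, and the following hold for some $L,\gamma,R>0$.

(i) (Lipschitz conditions) We have $|b(t,0,0,0)|\le L$. For each $t$, the functions $b,\sigma,\rho$ are $L$-Lipschitz in their other arguments, with the distance $d_0$ on measures.

(ii) (Non-degeneracy) $L^{-1}\le\sigma\le L$ and $|\rho|\le1-\gamma$.

(iii) (Transmission) $\mathfrak K$ is right-continuous and locally of bounded variation.

(iv) (Inputs) The Brownian motions, initial values and marks are independent. The marks have a common law $\pi$ on $[\gamma,R]\times[0,\infty]$. Initial values and marks are $\mathcal F_0$-measurable.

(v) (Initial law) The $X^i_0$ have a common law $\nu_0$ on $(0,\infty)$, and $Q(x)=\nu_0(x,\infty)$ satisfies $\int_0^\infty\sqrt{Q(x)}\,dx<\infty$.

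These conditions follow from [1, Assumption 2.1]. Condition (v) implies a finite second moment, and it follows from a finite moment of any order greater than two. By (iii) and integration by parts, $\mathfrak f_t$ is a Lipschitz function of $F|_{[0,t]}$ in the uniform norm.

### 2.2 The Limiting SPDE and the Rate of Convergence

Write $(\pi\star F)_t(dx)=\int_{s\in[0,t]}F_{t-s}\,\pi(dx,ds)$ and $\mathfrak f_t=\int_{[0,t]}\mathfrak K(t-s)\,dF_s$. The limiting equation is
$$
\begin{aligned}
\langle\nu_t,\phi\rangle+\phi(0)F_t={}&\langle\nu_0+(\pi\star F)_t,\phi\rangle+\int_0^t\big\langle\nu_s,\,b(s,\cdot,\nu_s,\mathfrak f_s)\phi'+\tfrac12\sigma^2(s,\cdot)\phi''\big\rangle ds\\
&+\int_0^t\rho(s,\nu_s,\mathfrak f_s)\langle\nu_s,\sigma(s,\cdot)\phi'\rangle\,dW^0_s,\qquad \phi\in C_c^\infty[0,\infty).
\end{aligned}\tag{2.2}
$$
A solution is an adapted càdlàg pair $(\nu,F)$ satisfying (2.2), where $\nu_t$ is a sub-probability measure on $(0,\infty)$, $F$ is nondecreasing with $F_0=0$, and $t\mapsto\langle\nu_t,x^2\rangle$ is almost surely locally bounded. Under the assumptions of [1], this is their equation, and this class contains their solutions.

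**Theorem 2.2 (Well-posedness).** *Under Assumption 2.1, equation (2.2) has a pathwise unique solution. It is continuous and adapted to $W^0$. If a neuron $X$, with spike count $J$, follows (2.1) with $(\nu,\mathfrak f)$ in place of $(\nu^N,\mathfrak f^N)$, then*
$$
\nu_t=\mathbb P(X_t\in\cdot\,,\,X_t>0\mid W^0),\qquad F_t=\mathbb E[J_t\mid W^0].
$$

**Theorem 2.3 (Exact rate).** *Under Assumption 2.1, fix $T>0$ and let*
$$
\mathcal D^N=\sup_{t\le T}\big(d_0(\nu^N_t,\nu_t)+|F^N_t-F_t|\big).
$$
*Then*
$$
\lim_{A\to\infty}\ \liminf_{N\to\infty}\ \mathbb P\Big(\frac1{A\sqrt N}\le\mathcal D^N\le\frac A{\sqrt N}\Big)=1 .
$$

Condition (v) cannot be weakened. Indeed, by [16, Theorem 2.1], the sequence $\sqrt N\int_0^\infty|\nu^N_0(x,\infty)-Q(x)|\,dx$ is bounded in probability if and only if (v) holds.

For the last result, identify $(\mu,f)$ with the point $(\mu(\cdot,\infty),\mu(0,\infty),f)$ of $\mathbb S=L^1(0,\infty)\times\mathbb R^2$. We call the interaction *differentiable* if, for each $(t,\mu,f)$, the increment of $(b(t,\cdot,\mu,f),\rho(t,\mu,f))$ equals a linear function of the increment $s\in\mathbb S$, up to $o(\|s\|)$ in the uniform norm. We require these linear maps to be jointly measurable and uniformly bounded from $\mathbb S$ to $\mathrm{BL}\times\mathbb R$, where $\mathrm{BL}$ is the space of bounded Lipschitz functions. The affine drifts that motivate [1] are of this kind.

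**Theorem 2.4 (Gaussian fluctuations).** *Suppose in addition that the interaction is differentiable, and let $\phi$ be Lipschitz. Then the conditional law, given $W^0$, of*
$$
\sqrt N\big(F^N-F,\ \langle\nu^N-\nu,\phi\rangle\big)
$$
*converges weakly, in probability, to a centred Gaussian law on $L^2(0,T;\mathbb R^2)$.*

The limiting covariance comes from the linear equation (6.1) below.

### 2.3 Overview of the rest of the paper

Section 3 contains the probabilistic estimates, and Section 4 treats the linear SPDE. Theorems 2.2 and 2.3 are proved in Section 5, and Theorem 2.4 in Section 6.

## 3 Properties of the Finite Particle System

### 3.1 Flows and Moment Bounds

An *environment* is a progressively measurable triple $(b_t(x),\sigma_t(x),\rho_t)$. A *flow* in it is an adapted triple $(\nu,F,\mathcal R)$ satisfying
$$
\begin{aligned}
\langle\nu_t,\phi\rangle+\phi(0)F_t={}&\langle\nu|_{t=0}+\mathcal R_t,\phi\rangle+\int_0^t\langle\nu_s,b_s\phi'+\tfrac12\sigma_s^2\phi''\rangle ds\\
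&+\int_0^t\langle\nu_s,\rho_s\sigma_s\phi'\rangle dW^0_s+\sum_{i=1}^N\int_0^t\langle g^i_s,\phi'\rangle dW^i_s .
\end{aligned}\tag{3.1}
$$
Here $\nu_t$ is a finite measure on $(0,\infty)$ of initial mass one, $\mathcal R_t$ is a measure on $[\gamma,R]$, and $F$ and $\mathcal R$ increase from zero. By approximation and the product rule, (3.1) extends in the usual way to the bounded and the time-dependent test functions used below. We use three kinds of flow.

*Solutions of (2.2)* are flows with $\mathcal R=\pi\star F$ and $g^i=0$.

*The particle system* is a flow by Itô's formula, with
$$
\mathcal R^N_t=\frac1N\sum_{i,k}\delta_{\xi^i_k}1_{\{\tau^i_k+\varsigma^i_k\le t\}},\qquad g^i=\frac1N\,\sigma\sqrt{1-(\rho^N)^2}\;\delta_{X^i}1_{\{X^i>0\}}.
$$

*The ghost flow* is defined as follows. A *life* is the path of a neuron from time zero, or from a reset, until its next spike. On a product extension of $(\Omega,\mathcal F,\mathbb P)$, attach to each life a *ghost* born at the same time. The ghost starts at the reset position, or at a fresh sample of $\nu_0$ if it is born at time zero. It moves in the environment of the particle system, driven by $W^0$ and a fresh Brownian motion, and is killed at zero.

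Give each ghost mass $1/N$. Let $\mu^N_t$ and $\hat F^N_t$ be the conditional expectations, given $\mathcal F$, of the measure of living ghosts and of the killed mass. By Itô's formula and the conditional Fubini theorem, $(\mu^N,\hat F^N,\mathcal R^N)$ is a flow started from $\nu_0$ with $g^i=0$.

**Lemma 3.1.** *The particle system is well posed, and*
$$
\sup_N\mathbb E\Big[(J^1_T)^2+\sup_{t\le T}\langle\nu^N_t,x^2\rangle\Big]<\infty .
$$
*The variables $\sup_{t\le T}\langle\mu^N_t,1+x^2\rangle$ are tight. If $|b_t(0)|$ is bounded, a single neuron satisfies $\mathbb E[(J_T+\sup_{t\le T}X_t)^p\mid\mathcal F_0]\le C_p(1+X_0)^p$ for all $p\ge2$.*

*Proof.* Between spikes and resets, the system is a Lipschitz SDE. For one neuron, apply Itô's formula first to a function supported in $[0,\gamma)$ with value one at zero, and then to a function vanishing on $[0,R]$ and equal to $x$ for large $x$. Neither function sees the resets, so
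$$
J_t\le1+C\int_0^t(1+|b_s(0)|)ds+|M_t|,\qquad X_t\le C(1+X_0)+C\int_0^t(1+|b_s(0)|+X_s)ds+|M'_t|,
$$
for martingales with $d\langle M\rangle,d\langle M'\rangle\le C\,dt$. In the particle system, $|b_t(0)|\le C(1+N^{-1}\sum_j(X^j_t+J^j_t))$. The Burkholder–Davis–Gundy (BDG) and Grönwall inequalities give the moment bounds up to the $n$-th spike, uniformly in $n$. In particular, spikes do not accumulate.

There are at most $N(1+F^N_T)$ ghosts. Apply the bound on $X$ to each, stopping when $F^N_t+|b_t(0)|$ is large. ∎

### 3.2 Localisation

Fix $K$. From now on, $\theta\le T$ is any stopping time such that all flows under consideration satisfy
$$
F_t+\langle\nu_t,1+x^2\rangle+|b_t(0)|\le K\qquad(t<\theta). \tag{3.2}
$$
By Lemma 3.1, we can make $\mathbb P(\theta<T)$ small, uniformly in $N$, by taking $K$ large. Since $T$ is arbitrary, it suffices to work on $[0,\theta)$. After $\theta$, we use the environment $(0,1,0)$ and set all forcing terms to zero. Constants may depend on $K$, $T$, the data and the exponents in use, but not on $N$ or $\theta$.

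Taking $\phi=1$ gives $\nu_t(0,\infty)+F_t=1+\mathcal R_t(0,\infty)$. Thus $\mathcal R_t$ has mass at most $K$, and at most $KN$ lives begin before $\theta$.

We may also assume that the drift is bounded. Let $\bar b_t$ be a mollification of $b_t$ at unit scale, multiplied by a smooth cut-off which is zero on $[0,R+1]$ and one beyond $R+2$. Then $b-\bar b$ is bounded and Lipschitz, and the spatial derivatives of $\bar b$ are bounded. Let $\Phi_t$ be the solution map of $\dot x=\bar b_t(x)$, and $\Psi_t=\Phi_t^{-1}$. These maps fix $[0,R]$ pointwise and have bounded derivatives of orders one to three.

Testing with $\phi\circ\Psi_t$ shows that the image of a flow under $\Psi_t$ is a flow with the same $F,\mathcal R,\rho$, and with drift and volatility
$$
\big(\Psi_t'(b_t-\bar b_t)+\tfrac12\sigma_t^2\Psi_t''\big)\circ\Phi_t,\qquad(\Psi_t'\sigma_t)\circ\Phi_t .
$$
When we compare two flows, their drifts differ by a bounded function, by (3.2), and we use the same $\Psi$ for both. Moments, $d_0$-distances and differences of drifts change only by bounded factors. So we assume that *$b_t$ and $\sigma_t$ are uniformly bounded and Lipschitz in $x$, with $\sigma_t\ge c>0$.*

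### 3.3 Boundary and Reset Estimates

**Lemma 3.2 (Occupation estimate).** *For every flow and every $\kappa\in(1,2)$,*
$$
\mathbb E\int_0^\theta\big\langle\nu_t,(\sqrt t/x)^\kappa\big\rangle\frac{dt}t\le C .
$$

*Proof.* The function $h(z)=\int_z^\infty y^{1-\kappa}(1+y^2)^{-1}dy$ is bounded, decreasing and convex. It satisfies $h''-zh'\ge(\kappa-1)z^{-\kappa}$, and $|h'|\le\alpha z^{-\kappa}+C_\alpha$ for every $\alpha>0$. With $z=(x+\eta)/\sqrt t$,
$$
\big(\partial_t+b\partial_x+\tfrac12\sigma^2\partial_{xx}\big)h(z)=\frac{\sigma^2h''-zh'}{2t}+\frac{bh'}{\sqrt t}\ge\frac{cz^{-\kappa}}t-\frac C{\sqrt t}.
$$
Use this test function on $[\eta,\theta)$. The endpoint, spike and reset terms are bounded by $CK\|h\|_\infty$. Take expectations and let $\eta\downarrow0$. ∎

**Lemma 3.3 (Boundary layer).** *There is $c_1>0$ such that, for $\eta\in(0,1)$,*
$$
\mathbb E\sup_{t<\theta}\big[(\nu^N_t+\mu^N_t)(0,\eta\sqrt t)\big]^2\le C(N^{-1}+\eta^{c_1}).
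$$
*Almost surely, no two neurons spike at the same time.*

*Proof.* We use the standard support estimate. An Itô process with bounded drift and bounded, uniformly elliptic covariance follows a given Lipschitz path, to a given accuracy and for a given time, with probability bounded below in terms of these data. This follows from Girsanov's theorem by adding a large drift towards the path; compare [17, Section I.8].

Take two distinct lives. While both are in progress, let $Y_t$ be the larger of their positions divided by $\sqrt t$. Initially $Y\ge y_0:=1\wedge(\gamma/\sqrt T)$. Suppose that $Y$ first reaches $2^{-n}y_0$ at time $t$, and let $r\le\sqrt t$ be the larger position at that time.

By scaling and the support estimate, with conditional probability at least $c$, the smaller position reaches zero within time $r^2/2$ while the larger stays above $3r/4$. In that event $Y$ does not halve, since $\frac34\sqrt{2/3}>\frac12$. Iterating gives $\mathbb P(\inf_{t<\theta}Y_t\le\eta)\le C\eta^{c_1}$, which also excludes simultaneous spikes.

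Now expand $\nu^N_t(0,\eta\sqrt t)^2$ as a sum over pairs of lives. The diagonal contributes at most $K/N$, and the supremum of the rest has expectation at most $C\eta^{c_1}$. The same argument applies to the ghosts, and Jensen's inequality gives the bound for $\mu^N$. ∎

Define the reset error $Z^N=\mathcal R^N-\pi\star F^N$.

**Lemma 3.4 (Reset error).** *Let $p\ge2$, and let $h$ be a measurable map from $[\gamma,R]$ to the unit ball of a separable Hilbert space. Then*
$$
\sup_t\big\|\langle Z^N_t,h\rangle1_{\{t<\theta\}}\big\|_{L^p(\Omega)}\le CN^{-1/2},\qquad\mathbb E\sup_{t<\theta}d_0(Z^N_t,0)\le CN^{-1/2}.
$$

*Proof.* List the spike times chronologically as $\tau_n$, with marks $(\xi_n,\varsigma_n)$. If there is no $n$-th spike, take $\tau_n=\infty$ and an auxiliary mark. The construction of the system up to $\tau_n$ does not use the $n$-th mark. That mark therefore has law $\pi$, independently of $\tau_1,\dots,\tau_n$ and the earlier marks.

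Before $\theta$, only $n\le KN$ contribute, so we restrict all sums to these $n$. Then $\langle Z^N_t,h\rangle$ is a sum of at most $KN$ martingale differences of norm at most $2/N$. Burkholder's inequality proves the first bound.

For the second, fix $x\ge0$, and put $\pi_x(ds)=\pi((x,\infty)\times ds)$ and $S(s)=\mathbb P(\varsigma\ge s)$. Following [15], write
$$
Z^N_t(x,\infty)=M_t+\int_{[0,t]}\frac1N\sum_{n:\,\tau_n\le t-s}\big(1_{\{\varsigma_n\ge s\}}-S(s)\big)\frac{\pi_x(ds)}{S(s)},
$$
where
$$
M_t=\frac1N\sum_n\Big(1_{\{\xi_n>x,\ \tau_n+\varsigma_n\le t\}}-\int_{[0,t-\tau_n]}1_{\{\varsigma_n\ge s\}}\frac{\pi_x(ds)}{S(s)}\Big).
$$
Consider the filtration that reveals each mark only at its reset. In it, a pending mark has law $\pi$ conditioned on $\varsigma>t-\tau_n$. So each summand of $M$ is a compensated single jump, and $M$ is a martingale. At time $T$ the summands are orthogonal and have variance at most one. Doob's inequality gives $\mathbb E\sup_t|M_t|\le CN^{-1/2}$.

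For fixed $s$, the inner sum in the other term is a partial sum of a centred random walk. Its maximum has expectation at most $2\sqrt{KNS(s)}$. Also $\int S^{-1/2}d\pi_x\le2$, because $\mathbb P(S(\varsigma)\le u)\le u$. Hence $\mathbb E\sup_{t<\theta}|Z^N_t(x,\infty)|\le CN^{-1/2}$. Use this at $x=0$, and integrate it over $x\in[0,R]$. ∎

## 4 Energy Estimates for the Linear SPDE

Define a weight $w$ by
$$
\frac1{w(x)}=(1+x)^{-3/2}+\int_0^\infty\frac{(1+y)\sqrt{Q(y)}}{(1+x+y)^2}\,dy .
$$
It is smooth, with $0\le w'\le2w$ and $w\le(1+x)^{3/2}$. Condition (v) gives $\int1/w<\infty$. Restricting the integral to $y\le x$ gives $1/w(x)\ge\sqrt{Q(x)}/8$ for $x\ge1$, so $\int wQ<\infty$.

Let $H=L^2((0,\infty),w\,dx)$, with norm $\|\cdot\|$. It embeds in $L^1(dx)$. Let $V\subset H$ be the space with norm $\|v\|_1^2=\|v\|^2+\|v'\|^2$, with no boundary condition. We write $(\cdot,\cdot)$ for the duality in $V\subset H\subset V^*$, and keep $\langle\cdot,\cdot\rangle$ for unweighted pairings. Put
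$$
\mathcal K(r,u)=\inf_{v\in V}\big(\|u-v\|+r\|v'\|\big).
$$

We use the variational theory of [18]. A linear equation with bounded, coercive operators and square-integrable data has a unique solution in $L^2(\Omega\times(0,T);V)\cap L^2(\Omega;C([0,T];H))$. This solution depends continuously on the data, and Itô's formula holds for its squared norm.

### 4.1 A Maximal Regularity Estimate

Define
$$
(\mathcal Lu,v)=-\int u'\big(bwv+\tfrac12\sigma^2(wv)'\big)dx,\qquad\mathcal Bu=-\rho\sigma u'.
$$
Since $|\rho|\le1-\gamma$,
$$
2(\mathcal Lu,u)+(1+c)\|\mathcal Bu\|^2\le-c\|u\|_1^2+C\|u\|^2 .
$$
For progressively measurable linear maps $\mathcal P:V\to V^*$ and $\mathcal Q:V\to H$, consider
$$
du=\big((\mathcal L+\mathcal P)u+\mathsf f\big)dt+\big((\mathcal B+\mathcal Q)u+\mathsf g^0\big)dW^0+\sum_{i=1}^N\mathsf g^i\,dW^i. \tag{4.1}
$$
Write $\Sigma=\|\mathsf f\|_{V^*}+(\sum_{i\ge0}\|\mathsf g^i\|^2)^{1/2}$.

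**Lemma 4.1.** *There are $\delta,C>0$ with the following property. Suppose that $\|\mathcal P\|,\|\mathcal Q\|\le\delta$, that $p\in[3,5]$, and that $\omega>0$ is locally Lipschitz on $(0,\infty)$ with $|t\omega'|\le\delta\omega$. Then the solution of (4.1) with $u_0=0$ satisfies*
$$
\mathbb E\int_0^T\omega^p\|u\|_1^p\,dt+\mathbb E\sup_{t\le T}\omega^p\Big(t^{\frac1p-\frac12}\|u_t\|+\sup_{r>0}r^{\frac2p-1}\mathcal K(r,u_t)\Big)^p\le C\,\mathbb E\int_0^T\omega^p\Sigma^p\,dt .
$$

*Proof.* Take $\delta<1/10$, and write $|\cdot|_p$ for the norm of $L^p(\Omega\times(0,T))$. Until Step 4, assume that $\mathcal P=\mathcal Q=0$. Assume also that the forcing is bounded, vanishes for small $t$, and takes values in a finite-dimensional subspace of $C_c^\infty(0,\infty)$.

*Step 1: the derivative.* In the space $\{y\in V:y(0)=0\}$, solve the coercive equation
$$
dy=\big(\tfrac12(\sigma^2y)'-by+\mathsf f\big)'dt+(\mathsf g^0-\rho\sigma y)'dW^0+\sum_{i\ge1}(\mathsf g^i)'dW^i .
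$$
Omitting the outer derivatives on the right defines an $H$-valued process whose derivative is $y$. Since $y(0)=0$, integration by parts shows that this process solves (4.1). Hence $u'=y$, and $u$ is continuous in $V$. Moreover,
$$
2\big((\sigma y)',y\big)=\int(\sigma'w-\sigma w')y^2dx=O(\|y\|^2).
$$
Itô's formula for $\|y\|^2$ and $\|u\|^2$ therefore shows that $\sup_t\|u_t\|_1$ has all moments.

The same construction applies to the unforced solution $v$ started from any element of $V$ at a stopping time. It gives
$$
d\|v'\|^2=\alpha_t\,dt+2\beta_t\|v'\|^2dW^0,\qquad\alpha_t\le C\|v'\|^2,\quad|\beta_t|\le C. \tag{4.2}
$$

*Step 2: the norm in $H$.* Let $\vartheta_t$ be the $L^p(\Omega)$ norm of $\|u_t\|_1+\Sigma_t$. Itô's formula, BDG and Minkowski's inequality give
$$
\Big(\mathbb E\sup_{s\le t}\|u_s\|^p\Big)^{2/p}\le C\int_0^t\vartheta_s^2\,ds. \tag{4.3}
$$
For $k\ge1$, put $\tilde u=\omega e^{-kt}u$ and $\tilde\Sigma=\omega e^{-kt}\Sigma$. We have $\omega(t)/\omega(s)\le(t/s)^\delta$ for $s<t$.

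By Hardy's inequality, the kernel $t^{-1}(t/s)^{2\delta}1_{\{s<t\}}$ is bounded on $L^{p/2}$. The kernel $(t/s)^{2\delta}e^{-2k(t-s)}1_{\{s<t\}}$ has norm at most $C/k$: use Young's inequality where $s\ge t/2$, and $e^{-kt}\le1/(kt)$ elsewhere. Thus (4.3) yields
$$
\big|t^{-1/2}\|\tilde u\|\big|_p+\sqrt k\,\big|\|\tilde u\|\big|_p\le C\big|\|\tilde u\|_1+\tilde\Sigma\big|_p, \tag{4.4}
$$
with $C$ independent of $k$ and $\delta$. The left side of (4.3) is monotone in $t$, so averaging over $[t,2t]$ and using Hardy's inequality also gives
$$
\mathbb E\sup_t\omega^pt^{1-p/2}\|u_t\|^p\le C\int_0^T\omega^p\vartheta^p\,dt. \tag{4.5}
$$

*Step 3: level sets.* Fix $\lambda>0$. Consider the successive intervals $[\tau,\tau']$ that begin when $\|\tilde u'\|$ reaches $\lambda$ and end when it returns to $\lambda/2$, or at $T$. On such an interval, let $v$ be the unforced solution with $v_\tau=\tilde u_\tau$, and put
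$$
\hat v_t=(\tau/t)^\delta\exp\Big(-\int_\tau^t\beta\,dW^0-k(t-\tau)\Big)v_t .
$$
By (4.2), $\|\hat v'\|^2$ has no martingale part, and it is nonincreasing when $k$ is large. Hence $\|\hat v'\|\le\lambda\le2\|\tilde u'\|$. The difference $z=\tilde u-\hat v$ starts at zero and satisfies
$$
\begin{aligned}
dz={}&\Big[\Big(\mathcal L-k-\frac\delta t\Big)z+\Big(\frac\delta t+\frac{\omega'}\omega\Big)\tilde u+\tilde{\mathsf f}+\beta\mathcal B\hat v-\frac{\beta^2}2\hat v\Big]dt\\
&+(\mathcal Bz+\tilde{\mathsf g}^0+\beta\hat v)\,dW^0+\sum_{i\ge1}\tilde{\mathsf g}^i\,dW^i ,
\end{aligned}
$$
where the forcing is also multiplied by $\omega e^{-kt}$. Use coercivity, $\|\hat v\|\le\|\tilde u\|+\|z\|$ and Young's inequality. For large $k$, the drift of $\|z\|^2$ is at most $-c\|z\|_1^2+C\Pi^2$, where
$$
\Pi^2=\tilde\Sigma^2+(1+\delta/t)\|\tilde u\|^2+k^{-1}\|\tilde u'\|^2 .
$$
Its quadratic variation has density at most $C\|z\|^2(\|z\|_1^2+\Pi^2)$. These constants do not depend on $k$ or $\delta$. Taking expectations and then using BDG, we get
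$$
\mathbb E\sup_{[\tau,\tau']}\|z\|^2+\mathbb E\int_\tau^{\tau'}\|z\|_1^2\,dt\le C\,\mathbb E\int_\tau^{\tau'}\Pi^2dt .
$$
Let $d_\lambda$ be the supremum over $t$ of the distance in $H$ from $\tilde u_t$ to $\{v\in V:\|v'\|\le\lambda\}$. Summing over the intervals gives
$$
\mathbb E\,d_\lambda^2+\mathbb E\int_0^T(\|\tilde u'\|-\lambda)_+^2dt\le C\,\mathbb E\int_0^T\Pi^21_{\{\|\tilde u'\|\ge\lambda/2\}}dt .
$$
Integrate against $\lambda^{p-3}d\lambda$ and apply Hölder's inequality:
$$
\mathbb E\int_0^\infty\lambda^{p-3}d_\lambda^2\,d\lambda+\big|\|\tilde u'\|\big|_p^p\le C|\Pi|_p^p. \tag{4.6}
$$
By (4.4),
$$
|\Pi|_p\le|\tilde\Sigma|_p+C(\sqrt\delta+k^{-1/2})\big|\|\tilde u\|_1+\tilde\Sigma\big|_p .
$$
Fixing $k$ large and $\delta$ small, we conclude that $|\Pi|_p+\big|\|\tilde u\|_1\big|_p\le C|\tilde\Sigma|_p$.

Since $d_\lambda$ is nonincreasing, (4.6) also bounds the expectation of $\Xi^p:=\sup_\lambda\lambda^{p-2}d_\lambda^2$. Choosing $\lambda=\Xi r^{-2/p}$ gives
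$$
\mathcal K(r,\tilde u_t)\le d_\lambda+r\lambda\le2\,\Xi\,r^{1-2/p}.
$$
Together with (4.5), this proves the estimate in the special case.

*Step 4: the general case.* The forcings considered so far are dense in the weighted $L^p$ space. That space embeds in unweighted $L^2$, because $\delta<1/10$. The estimate therefore extends to all forcings, by continuity of the variational solution and Fatou's lemma. Finally, treat $\mathcal Pu$ and $\mathcal Qu$ as forcing terms. After decreasing $\delta$, the resulting map is a contraction for the norm $\big|\omega\|u\|_1\big|_p$, and its fixed point is the variational solution of (4.1). ∎

### 4.2 Mollification Adapted to the Threshold

Let $\ell(x)=x/(1+x)$ and $\zeta(x)=x+\log x$, so that $\zeta'=1/\ell$. For $0<\varepsilon\le1/2$ and a function or measure $m$, define
$$
A_\varepsilon m(x)=\int_{(x,\infty)}\frac{e^{-(\zeta(y)-\zeta(x))/\varepsilon}}{\varepsilon\ell(y)}\,m(dy).
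$$
Then $u=A_\varepsilon m$ solves $u-\varepsilon\ell u'=m$. This equation has at most one solution in $H$, since $e^{\zeta/\varepsilon}\notin H$.

The kernel integrates to one in $y$. Using $dx=\ell\,d\zeta$ and the monotonicity of $\ell$ and $w$, Schur's test shows that $A_\varepsilon$ is a contraction on $H$. The same substitution, together with $\ell(y)/\ell(x)\le e^{\zeta(y)-\zeta(x)}$ for $x<y$, gives
$$
\|A_\varepsilon\delta_y\|^2+\|(A_\varepsilon1_{(0,y)})'\|^2\le\frac{2w(y)}{\varepsilon\ell(y)},\qquad\|(1-A_\varepsilon)1_{(0,y)}\|_{L^1}\le\varepsilon. \tag{4.7}
$$
The following identities are checked by applying $1-\varepsilon\ell\partial_x$. In them, $c$ is a bounded Lipschitz function and $u=A_\varepsilon U$:
$$
A_\varepsilon(cm)=cA_\varepsilon m+\varepsilon A_\varepsilon(\ell c'A_\varepsilon m),\qquad A_\varepsilon(U')=u'-\varepsilon A_\varepsilon(\ell'u'). \tag{4.8}
$$
Similarly, the $A_\varepsilon$ commute, $A_{2\varepsilon}=\frac12(1+A_{2\varepsilon})A_\varepsilon$, and $(1-A_\varepsilon)v=-\varepsilon A_\varepsilon(\ell v')$ for $v\in V$. Hence $A_\varepsilon\to1$ strongly on $H$, and
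$$
\|A_\varepsilon U-A_{2\varepsilon}U\|\le2\,\mathcal K(\varepsilon,A_\varepsilon U). \tag{4.9}
$$

The *tail function* of a flow is $U_t(x)=(\nu_t-\mathcal R_t)(x,\infty)$. It satisfies
$$
U_t(0)=1-F_t,\qquad\nu_t=\mathcal R_t-U_t' .
$$
Take $\phi(x)=\int_0^x\psi$ in (3.1). A tail function, or a difference of two, then satisfies an equation of the form
$$
\begin{aligned}
d\langle U,\psi\rangle={}&\big(\langle f^0-bU',\psi\rangle+\langle f^1-\tfrac12\sigma^2U',\psi'\rangle\big)dt\\
&+\langle g^0-\rho\sigma U',\psi\rangle dW^0+\sum_{i\ge1}\langle g^i,\psi\rangle dW^i,
\end{aligned}\tag{4.10}
$$
with measure-valued forcing. For a single flow, $(f^0,f^1,g^0)=(b,\frac12\sigma^2,\rho\sigma)\mathcal R$. We measure the size of the forcing by
$$
(\Theta^\varepsilon)^2=\varepsilon\Big(\|A_\varepsilon f^0\|^2+\|A_\varepsilon f^1\|^2+\sum_{i\ge0}\|A_\varepsilon g^i\|^2\Big).
$$

To mollify (4.10), take $v\in C_c^\infty[0,\infty)$ and $\psi=A_\varepsilon^*(wv)$, where the adjoint is taken for Lebesgue measure. Explicitly,
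$$
\psi(y)=\frac{1+y}\varepsilon\int_0^1s^{1/\varepsilon}e^{-y(1-s)/\varepsilon}(wv)(sy)\,ds .
$$
This function is smooth up to zero and decays exponentially with its derivatives. Differentiating $\psi+\varepsilon(\ell\psi)'=wv$ gives
$$
\psi'=A_\varepsilon^*\big((wv)'-\varepsilon(\ell'\psi)'\big). \tag{4.11}
$$
Since $A_\varepsilon^*$ contracts $L^2(w^{-1}dx)$, it follows that $(\ell'\psi)'$ has norm at most $C\|v\|_1$ in that space. Insert (4.8) and (4.11) in (4.10). We find that
$$
u^\varepsilon=A_\varepsilon U\ \text{ solves (4.1), with }\ \|\mathcal P\|+\|\mathcal Q\|\le C\varepsilon\ \text{ and }\ \Sigma\le C\varepsilon^{-1/2}\Theta^\varepsilon. \tag{4.12}
$$
For tail functions, (4.7), (3.2) and Lemma 3.2 give $\mathbb E\int_0^\theta\|u^\varepsilon\|_1^2dt<\infty$. So $u^\varepsilon$ is the variational solution.

Fix $\varepsilon_0$ small enough for Lemma 4.1 to apply, and let $\mathcal E=\{2^{-j}\varepsilon_0:j\ge0\}$. In general, we call an $H$-valued process $U$ a *solution* of (4.10) if $A_\varepsilon U$ is the variational solution of the equation in (4.12) for every $\varepsilon\in\mathcal E$. We put $U(0)=A_{\varepsilon_0}U(0)$, which agrees with the boundary value of a tail function.

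### 4.3 Estimates Uniformly in Time

We use the notation
$$
[Y]_q^q=\mathbb E\int_0^\theta|Y_t|^q\frac{dt}t,\qquad\mathcal N_p(\Theta)^p=\int_0^T\sup_{\varepsilon\in\mathcal E}\mathbb E\big[(t^{1/4}\Theta^\varepsilon_t)^p1_{\{t<\theta\}}\big]\frac{dt}t .
$$
Let $\mathbb A$ be the self-adjoint operator on $H$ associated with the Dirichlet form $\|\cdot\|_1^2$. Put
$$
I_\varepsilon=\|\mathbb A^{1/4}A_\varepsilon U_0\|,\qquad I=\|U_0\|+\|U_0\|_\infty+\sum_{\varepsilon\in\mathcal E}\sqrt\varepsilon\,I_\varepsilon .
$$
Finally, fix a smooth probability density $\chi$ supported in $(0,1)$, and let $\chi_r=r^{-1}\chi(\cdot/r)$.

**Proposition 4.2.** *For $p$ and $p'$ sufficiently close to $4$, solutions of (4.10) satisfy the following.*

(a) *$[t^{1/4}\|A_{\varepsilon_0}U\|_1]_p\le C(\|I\|_{L^p}+\mathcal N_p(\Theta))$.*

(b) *If $p>4$, then $\big\|\sup_{t<\theta}(|U_t(0)|+\|U_t\|)\big\|_{L^p}\le C(\|I\|_{L^p}+\mathcal N_p(\Theta))$.*

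(c) *Let $p'<4<p$, and let the forcing be a sum of two parts, of sizes $\Theta$ and $\hat\Theta$. For $\eta\in\mathcal E$,*
$$
\Big\|\sup_{0<t<\theta}\big(|\langle U_t,\chi_{\eta\sqrt t}\rangle|+\|A_\eta U_t\|\big)\Big\|_{L^{p'}}\le C\big(\|I\|_{L^p}+\mathcal N_p(\Theta)+\eta^{-1/2}\mathcal N_{p'}(\hat\Theta)\big).
$$

(d) *If $p>4$ and $\mathcal N_p(\Theta)<\infty$, there is a unique solution with $U_0=0$.*

*Proof.* Let $a=\frac14-\frac1p$. We require $|a|\le\delta/2$, and likewise for $p'$. Write $u^\varepsilon=y^\varepsilon+z^\varepsilon+\hat z^\varepsilon$. Here $y^\varepsilon_t=e^{-t\mathbb A}A_\varepsilon U_0$, and $\hat z^\varepsilon$ is the solution from zero driven by the second part of the forcing. We take $\hat z^\varepsilon=0$ except in (c). The remainder $z^\varepsilon$ starts at zero and has $\Sigma\le C(\varepsilon^{-1/2}\Theta^\varepsilon+\|y^\varepsilon\|_1)$.

The spectral theorem and the sub-Markov property of $e^{-t\mathbb A}$ give
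$$
\int_0^\infty(t^{1/4}\|y^\varepsilon_t\|_1)^p\frac{dt}t\le CI_\varepsilon^p,\qquad\mathcal K(r,y^\varepsilon_t)\le2\sqrt r\,I_\varepsilon,\qquad\|y^\varepsilon_t\|+\|y^\varepsilon_t\|_\infty\le I. \tag{4.13}
$$
For the middle bound, cut the spectrum at $r^{-2}$. Lemma 4.1 with $\omega=t^a$ now proves (a). With exponent $p'$, it also gives
$$
\big\|\sup_tt^{-1/4}\|\hat z^\varepsilon_t\|\big\|_{L^{p'}}\le C\varepsilon^{-1/2}\mathcal N_{p'}(\hat\Theta). \tag{4.14}
$$
From now on $p>4$, so $a>0$ and $1-2/p=\frac12+2a$.

*The boundary terms in (b) and (c).* The averages of a function $z$ over an interval of length $r$ and over one of its halves differ by at most $Cr^{-1/2}\mathcal K(r,z)$. Summing over $r=2^{-j}\sqrt t$ gives
$$
\|z\|_\infty\le C\Big(t^{-1/4}\|z\|+t^a\sup_rr^{-1/2-2a}\mathcal K(r,z)\Big),
$$
and shows that $z$ is continuous when the right side is finite. So Lemma 4.1 with $\omega=t^a$ bounds $\sup_t\|z^{\varepsilon_0}_t\|_\infty$ in $L^p$. With (4.13), this bounds $U_t(0)$ in (b).

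For (c), write $\langle U,\chi_r\rangle=\langle u^{\varepsilon_0},\chi_r+\varepsilon_0(\ell\chi_r)'\rangle$. The last test function has $L^1$ norm at most $C$ and $L^2$ norm at most $Cr^{-1/2}$. Use the first bound for $y^{\varepsilon_0}+z^{\varepsilon_0}$, and the second, with (4.14), for $\hat z^{\varepsilon_0}$.

*The norms in $H$.* Let $m_\varepsilon(t)=\min(\sqrt t/\varepsilon,\varepsilon/\sqrt t)^a$ and
$$
\Xi=\sup_{\varepsilon\in\mathcal E}\sup_t\sqrt\varepsilon\,m_\varepsilon(t)\Big(t^{-1/4}\|z^\varepsilon_t\|+t^a\sup_rr^{-1/2-2a}\mathcal K(r,z^\varepsilon_t)\Big).
$$
Apply Lemma 4.1 with $\omega=t^am_\varepsilon$ and sum over $\varepsilon$. Since $\sum_\varepsilon m_\varepsilon(t)^p\le C$, we obtain $\|\Xi\|_{L^p}\le C(\|I\|_{L^p}+\mathcal N_p(\Theta))$.

Given $t$, let $\varepsilon_*$ be the larger of $\eta$ and $\max\{\varepsilon\in\mathcal E:\varepsilon\le\sqrt t\}$. Then $\sqrt t\le C\varepsilon_*$, so $\|z^{\varepsilon_*}_t\|\le C\Xi$. For $\eta\le\varepsilon<\varepsilon_*$, we have $\varepsilon\le\sqrt t$ and
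$$
\mathcal K(\varepsilon,z^\varepsilon_t)\le\Xi\,(\varepsilon/\sqrt t)^a .
$$
Telescoping with (4.9) and (4.13) gives
$$
\|u^\eta_t\|\le\|u^{\varepsilon_*}_t\|+2\sum_{\eta\le\varepsilon<\varepsilon_*}\mathcal K(\varepsilon,u^\varepsilon_t)\le C(I+\Xi)+2\sum_{\varepsilon\ge\eta}\|\hat z^\varepsilon_t\| .
$$
By (4.14), this proves (c). Letting $\eta\downarrow0$ proves (b).

*Existence.* If the forcing lies in $H$, then (4.10) itself has a variational solution, and its mollifications satisfy (4.12). In general, replace each forcing measure $m$ by $A_{\eta}m$ and let $\eta\downarrow0$. In the limit, the variational solutions $u^\varepsilon$ inherit the relations
$$
A_{\varepsilon'}u^\varepsilon=A_\varepsilon u^{\varepsilon'},\qquad u^{2\varepsilon}=\tfrac12(1+A_{2\varepsilon})u^\varepsilon .
$$
The telescoping bound shows that $(u^\varepsilon_t)_\varepsilon$ is bounded in $H$. Any weak limit point $U_t$ satisfies $A_\varepsilon U_t=u^\varepsilon_t$. This determines $U_t$, since $A_\varepsilon$ is injective. ∎

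## 5 Convergence to the Limiting SPDE

For a flow $\nu$, put
$$
G^\nu_t=1+\langle\nu_t,w/\ell\rangle .
$$
By (4.7), $\sqrt\varepsilon\|A_\varepsilon(c\nu_t)\|\le C\|c\|_\infty(G^\nu_t)^{1/2}$ for bounded $c$. By (3.2), Lemma 3.2 and Jensen's inequality,
$$
G^\nu_t\le C+C\int_0^\gamma\frac{\nu_t(0,x]}{x^2}dx,\qquad[\sqrt t\,G^\nu]_q\le C\quad(1<q<2). \tag{5.1}
$$
With $u=A_{\varepsilon_0}U$, we have $U(x)-U(0)=u(x)-u(0)-\varepsilon_0\ell(x)u'(x)$. Hardy's inequality therefore gives
$$
\mathcal H(U)^2:=\int_0^\gamma\frac{(U(0)-U(x))^2}{x^2}dx\le C\|A_{\varepsilon_0}U\|_1^2. \tag{5.2}
$$
For a tail function, $U_t(0)-U_t(x)=\nu_t(0,x]$ when $x<\gamma$.

We next bound the initial data. Let $\bar w(y)=\int_0^yw$, so that $\mathbb E\bar w(X_0)=\int wQ<\infty$. From $\|\mathbb A^{1/4}v\|^2\le\|v\|\|v\|_1$, the bound (4.7) and $\bar w\,w/\ell\le C(1+\bar w)^2$, we get
$$
\|\mathbb A^{1/4}A_\varepsilon1_{(0,y)}\|^2\le C\varepsilon^{-1/2}(1+\bar w(y)).
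$$
Using independence and the Dvoretzky–Kiefer–Wolfowitz inequality, we conclude that
$$
I\le C\ \text{ for }U_0=Q,\qquad\mathbb EI^2\le C/N\ \text{ for }U_0=\nu^N_0(\cdot,\infty)-Q. \tag{5.3}
$$

### 5.1 Higher Integrability at the Threshold

**Proposition 5.1.** *There is $q_0>2$ such that every flow started from $\nu_0$ with $g^i=0$ for $i\ge1$ satisfies $[\sqrt t\,G^\nu]_q\le C$ for $q\in(1,q_0]$.*

*Proof.* The tail function $U$ has $\Theta^\varepsilon\le C$. By Proposition 4.2(a), (5.2) and (5.3), the process $h_t=t^{1/4}\mathcal H(U_t)$ satisfies $[h]_p\le C$ for some $p>4$. Put
$$
O_t=\langle\nu_t,(\sqrt t/x)^\kappa\rangle,\qquad Y_t=\sqrt t\int_0^\gamma\nu_t(0,x]\,x^{-2}dx .
$$
Splitting the integral at $r\sqrt t$ gives $Y\le r^{\kappa-1}O+r^{-1/2}h$ for every $r>0$. Optimising in $r$, we get $Y^{2\kappa-1}\le Ch^{2\kappa-2}O$. Lemma 3.2 and Hölder's inequality now bound $[Y]_{q_0}$, where
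$$
\frac{2\kappa-1}{q_0}=\frac{2\kappa-2}p+1 .
$$
As $\kappa\uparrow2$, this exponent tends to $3/(1+2/p)>2$. Smaller exponents follow by interpolation with (5.1). ∎

### 5.2 Comparison with the Ghost Flow

Let $U^N$ and $\hat U^N$ be the tail functions of the particle and ghost flows, and put
$$
e^N_t=|U^N_t(0)-\hat U^N_t(0)|+\|U^N_t-\hat U^N_t\|_{L^1}+d_0(Z^N_t,0).
$$

**Proposition 5.2.** *The variables $\sqrt N\sup_{t<\theta}e^N_t$ are tight, uniformly in $\theta$.*

*Proof.* Lemma 3.4 handles the last term. Let $U=U^N-\hat U^N$. By (5.3), we may discard an $\mathcal F_0$-event of small probability and assume $I\le CN^{-1/2}$. The two flows share their environment and their resets. Hence the only forcing is $(g^i)_{i\ge1}$, and
$$
(\Theta^\varepsilon)^2\le CG^{\nu^N}/N .
$$
We cannot apply Proposition 4.2(b) directly, because (5.1) stops short of $q=2$. Instead we isolate the rare times at which $G^{\nu^N}$ is very large.

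*Step 1.* For $q<2$ close to $2$, Proposition 4.2(a) with $p=2q$ gives $[\sqrt t\,\mathcal H(U)^2]_q\le C/N$. For $h,\hat h\ge0$ and $\vartheta>0$,
$$
h\le2\hat h+4\vartheta^{-1}(h-\hat h)^2+\vartheta1_{\{h>0\}} .
$$
Apply this with $h=\nu^N_t(0,x]$, $\hat h=\mu^N_t(0,x]$ and $\vartheta=N^{-3/4}$, and integrate against $x^{-2}dx$. By (5.1),
$$
G^{\nu^N}\le C(G^{\mu^N}+B),\qquad B=N^{3/4}\mathcal H(U)^2+\frac{N^{-3/4}}{x_{\min}},
$$
where $x_{\min}$ is the smallest positive position of a neuron. Since $x_{\min}^{-q}\le N\langle\nu^N,x^{-q}\rangle$, Lemma 3.2 yields, for $q<2$ close to $2$,
$$
[\sqrt t\,B]_q\le C\big(N^{-1/4}+N^{1/q-3/4}\big)\le CN^{-1/5}. \tag{5.4}
$$

*Step 2.* Let $\eta$ be the largest element of $\mathcal E$ with $\eta^{c_1}\le1/N$. Fix $q'<q''<2$ close to $2$, and then fix $m$ with $m(q''/q'-1)\ge1/c_1$. Let $\mathcal A=\{\sqrt t\,B>N^m\}$. By Hölder's and Markov's inequalities, (5.1) and (5.4),
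$$
[\sqrt t\,G^{\nu^N}1_{\mathcal A}]_{q'}\le CN^{-m(q''/q'-1)}\le C\eta .
$$
Next choose $q<2<p/2\le q_0$ so close to $2$ that $m(p/2-q)\le1/5$. Then
$$
[\sqrt t\,B1_{\mathcal A^c}]_{p/2}^{p/2}\le N^{m(p/2-q)}[\sqrt t\,B]_q^q\le C .
$$
With Proposition 5.1, this gives $[\sqrt t\,G^{\nu^N}1_{\mathcal A^c}]_{p/2}\le C$.

Split the forcing into its parts on $\mathcal A^c$ and on $\mathcal A$. Proposition 4.2(c), with $p'=2q'$, shows that
$$
\Big\|\sup_{0<t<\theta}\big(|\langle U_t,\chi_{\eta\sqrt t}\rangle|+\|A_\eta U_t\|\big)\Big\|_{L^{p'}}\le CN^{-1/2}.
$$

*Step 3.* We have $|U_t(0)-\langle U_t,\chi_{\eta\sqrt t}\rangle|\le(\nu^N_t+\mu^N_t)(0,\eta\sqrt t)$. By Lemma 3.3, the supremum of this quantity is $O(N^{-1/2})$ in $L^2$. We may assume $c_1\le1$, and then (4.7) gives $\|U_t-A_\eta U_t\|_{L^1}\le C\eta\le C/N$. ∎

### 5.3 Stability of the Nonlinear System

We allow the index $N'=\infty$, which stands for any given solution of (2.2). Such a solution serves as its own ghost flow, so $Z^\infty=0$ and $e^\infty=0$.

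**Proposition 5.3.** *The variables*
$$
\sqrt N\sup_{t\le T}\big(d_0(\nu^N_t,\nu^{N'}_t)+|F^N_t-F^{N'}_t|\big),\qquad N<\infty,\quad N\le N'\le\infty,
$$
*are tight. The two particle systems may be built from any subfamilies of the inputs, provided they share $W^0$.*

*Proof.* By Proposition 5.2, we may decrease $\theta$, on an event of small probability, so that $e^N_t+e^{N'}_t\le CN^{-1/2}$ for $t<\theta$. Let
$$
U=\hat U^N-\hat U^{N'},\qquad D_t=N^{-1/2}+\sup_{s<t}\big(|U_s(0)|+\|U_s\|\big).
$$
Then $U_0=0$, and $D_\theta\le C$ by (3.2). We have $F^N=1-U^N(0)$ and $\nu^N(x,\infty)=U^N(x)+(\pi\star F^N+Z^N)(x,\infty)$. Hence, for $t\le\theta$,
$$
\sup_{s<t}\big(d_0(\nu^N_s,\nu^{N'}_s)+|F^N_s-F^{N'}_s|+|\mathfrak f^N_s-\mathfrak f^{N'}_s|\big)\le CD_t. \tag{5.5}
$$

Write $(b^N,\sigma,\rho^N)$ for the environment of the $N$-th system, and put $\Delta=\pi\star(F^N-F^{N'})+Z^N-Z^{N'}$. In that environment, $U$ solves (4.10) with $g^i=0$ for $i\ge1$ and
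$$
f^0=b^N\Delta+(b^N-b^{N'})\mu^{N'},\qquad f^1=\tfrac12\sigma^2\Delta,\qquad g^0=\rho^N\sigma\Delta+(\rho^N-\rho^{N'})\sigma\mu^{N'} .
$$
By (4.7), (4.8) and (5.5), for almost every $t<\theta$,
$$
\Theta^\varepsilon_t\le CD_t\big(G^{\mu^{N'}}_t\big)^{1/2}+C\sqrt\varepsilon\,\|A_\varepsilon(Z^N_t-Z^{N'}_t)\| .
$$
Lemma 3.4, applied to $h(x)=\sqrt\varepsilon A_\varepsilon\delta_x$, bounds the last term in $L^p(\Omega)$ by $CN^{-1/2}$, uniformly in $t$ and $\varepsilon$.

Fix $p>4$ close to $4$, and let
$$
\Gamma_t=\int_0^t\big(\sqrt s\,G^{\mu^{N'}}_s\big)^{p/2}\frac{ds}s,\qquad\theta_a=\theta\wedge\inf\{t:\Gamma_t\ge a\}.
$$
Proposition 4.2(b) on $[0,\theta_a)$ gives
$$
\mathbb ED_{\theta_a}^p\le CN^{-p/2}+C\,\mathbb E\int_0^{\theta_a}D_t^p\,d\Gamma_t\le CN^{-p/2}+C\int_0^a\mathbb ED_{\theta_r}^p\,dr. \tag{5.6}
$$
Thus $\mathbb ED_{\theta_a}^p\le Ce^{Ca}N^{-p/2}$. By Proposition 5.1, $\mathbb P(\theta_a<\theta)\le C/a$. Now use (5.5), and take $a$ and the earlier localisation levels large. ∎

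**Remark 5.4.** The proof applies unchanged to *frozen* coefficients, meaning $W^0$-adapted $b_t(x)$ and $\rho_t$ that do not depend on $(\mu,f)$, obey the same Lipschitz and non-degeneracy bounds, and have $\sup_{t\le T}|b_t(0)|<\infty$ almost surely.

### 5.4 Well-Posedness – Proof of Theorem 2.2

By Proposition 5.3, $(\nu^N,F^N)$ is Cauchy in probability, uniformly on $[0,T]$. Sub-probability measures on $[0,\infty)$ with finite mean form a complete space for $d_0$, so there is a limit $(\nu,F)$. Lemma 3.1 and Fatou's lemma bound its second moments. Lemma 3.3 shows that, almost surely, $\nu_t(\{0\})=0$ for all $t$.

The jumps of $F^N$ have size $1/N$, so $F$ is continuous. Each $U^N$ is continuous in $L^1$ and $Z^N\to0$, so $\nu$ is continuous too.

We can pass to the limit in (3.1). The functions integrated against $\nu^N$ are Lipschitz, the coefficients converge uniformly, and the last martingale has variance $O(1/N)$. Hence $(\nu,F)$ solves (2.2).

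Given any other solution, enlarge its probability space to carry the inputs of the neurons. Proposition 5.3 with $N'=\infty$ shows that this solution is also the limit of the particle systems. This proves uniqueness.

The systems built from the even and from the odd neurons have the same limit. Up to time $t$, they are conditionally independent given $W^0|_{[0,t]}$. So the limit is adapted to $W^0$.

Finally, freeze the coefficients at $(\nu,\mathfrak f)$. The conditional law and conditional mean spike count of $X$ solve the frozen version of (2.2). This follows from Itô's formula and the independence of the $k$-th mark from $(\tau_k,W^0)$. The pair $(\nu,F)$ solves the same equation, which has a unique solution by Remark 5.4. ∎

### 5.5 The Exact Rate – Proof of Theorem 2.3

The upper bound is Proposition 5.3 with $N'=\infty$.

For the lower bound, we first show that the $W^0$-measurable event $E=\{\int_0^T\nu_t(R,\infty)dt=0\}$ is null. Take $X$ as in Theorem 2.2, and let $E'$ be the event that $X$ exceeds $R$ before time $T$. Then $\mathbb P(E\cap E')=0$.

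Let $\mathbb P_n\sim\mathbb P$ give drift $n$ to the individual Brownian motion of $X$. This leaves the law of $W^0$ unchanged and adds a drift of at least $cn$ to $X$. Hence $\mathbb P_n(E')\to1$, and $\mathbb P(E)=\mathbb P_n(E)\le1-\mathbb P_n(E')\to0$.

Choose a smooth $\phi$ which vanishes on $[0,R]$, has $\phi'>0$ on $(R,\infty)$, and has rapidly decaying derivatives. Subtract (2.2) from (3.1). The spike and reset terms vanish, so the martingale $M^N=\sum_i\int\langle g^i,\phi'\rangle dW^i$ satisfies
$$
M^N_t=\langle\nu^N_t-\nu_t,\phi\rangle-\langle\nu^N_0-\nu_0,\phi\rangle-\int_0^t\alpha_s\,ds-\int_0^t\beta_s\,dW^0_s .
$$
Here $|\alpha_t|+|\beta_t|\le C\mathcal D^N_t$ for $t<\theta$, where $\mathcal D^N_t$ is the error on $[0,t]$.

Let $\tau=\theta\wedge\inf\{t:\mathcal D^N_t>1/(A\sqrt N)\}$. Since $M^N$ is continuous, the identity and Itô's isometry give
$$
\frac cN\,\mathbb E\int_0^\tau\langle\nu^N_t,(\phi')^2\rangle dt\le\mathbb E|M^N_\tau|^2\le\frac C{A^2N}.
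$$
Consequently, for each $r>0$,
$$
\mathbb P\Big(\mathcal D^N<\frac1{A\sqrt N}\Big)\le\mathbb P(\theta<T)+\mathbb P\Big(\int_0^T\langle\nu^N_t,(\phi')^2\rangle dt\le r\Big)+\frac C{A^2r}.
$$
The integral converges in probability to an almost surely positive variable. Let $N\to\infty$, then $A\to\infty$, then $r\downarrow0$, and finally $K\to\infty$. ∎

## 6 Gaussian Fluctuations

Let $(b,\sigma,\rho)$ now denote the environment of the limit. Let $\bar X^i$ be the neuron in this environment with the same inputs as $X^i$. Bars denote the associated spike times and empirical quantities. We use the convention $\delta_0=0$.

### 6.1 Coupling with Conditionally Independent Neurons

**Lemma 6.1.** *As $N\to\infty$, both $X^1-\bar X^1$ and $1_{\{X^1>0\}}-1_{\{\bar X^1>0\}}$ tend to zero in $dt\otimes\mathbb P$-measure. Moreover, $\Delta^N=\sqrt N(Z^N-\bar Z^N)$ satisfies*
$$
\mathbb E\int_0^T\|\langle\Delta^N_t,h\rangle\|^2dt\to0,
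$$
*uniformly over the maps $h$ of Lemma 3.4.*

*Proof.* We argue by induction over the lives of neuron 1. Corresponding lives start from the same point, at times whose difference tends to zero in probability. The coefficients converge uniformly by Theorem 2.3. Extend them evenly to $x<0$ and ignore the killing. The usual Lipschitz SDE estimate then shows that the paths converge uniformly in probability.

The limiting path is non-degenerate, so it takes negative values immediately after hitting zero. The hitting times therefore converge too. This proves the first claim. The spike counts are bounded in $L^2$ by the proof of Lemma 3.1, so we also get
$$
\mathbb E\sum_k|\tau^1_k\wedge T-\bar\tau^1_k\wedge T|\to0 .
$$

For the second claim, condition on all Brownian motions and initial values. Reveal the marks in the order in which the interacting system uses them up to time $T$, and then reveal the remaining ones in order of increasing $k$. When mark $(i,k)$ is revealed, we already know whether and when each of $\tau^i_k$ and $\bar\tau^i_k$ occurs in $[0,T]$. The contributions of the marks to $\langle\Delta^N_t,h\rangle$ are therefore martingale differences. By exchangeability,
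$$
\mathbb E\|\langle\Delta^N_t,h\rangle\|^2\le\mathbb E\sum_k\big|1_{\{\tau^1_k+\varsigma^1_k\le t\}}-1_{\{\bar\tau^1_k+\varsigma^1_k\le t\}}\big| .
$$
The time integral of the right side is at most $\mathbb E\sum_k|\tau^1_k\wedge T-\bar\tau^1_k\wedge T|$. ∎

### 6.2 Linearisation – Proof of Theorem 2.4

Use the coordinates of Section 3.2 built from the limiting drift. Define $\Gamma$ as in Section 5.3, with $N'=\infty$. Let $\theta^0$ be a stopping time of $W^0$ before which the limit satisfies (3.2) and $\Gamma$ is bounded. We can make $\mathbb P(\theta^0<T)$ arbitrarily small.

The *state* of a flow is $S=(\nu(\cdot,\infty),\nu(0,\infty),F)\in\mathbb S$. A perturbation $U$ of the tail function changes the resets by $\mathcal R^U=-\pi\star U(0)$. It changes the state by
$$
\mathcal SU=\big(U+\mathcal R^U(\cdot,\infty),\ U(0)+\mathcal R^U(0,\infty),\ -U(0)\big).
$$
For a path $s$ in $\mathbb S$, let $b^{(1)}_t[s]$ and $\rho^{(1)}_t[s]$ be the derivatives of the coefficients along the limit in the direction $s$. These include the linear map $F\mapsto\mathfrak f$ and the change of coordinates.

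*Step 1: the response to one neuron.* For an adapted path $s$, consider (4.10) on $[0,\theta^0)$ with $U_0=0$, with $g^i=0$ for $i\ge1$, and with
$$
f^0=b\mathcal R^U+b^{(1)}[s+\mathcal SU]\,\nu,\qquad f^1=\tfrac12\sigma^2\mathcal R^U,\qquad g^0=\rho\sigma\mathcal R^U+\rho^{(1)}[s+\mathcal SU]\,\sigma\nu. \tag{6.1}
$$
By Proposition 4.2(b) and (d), the successive differences of the Picard iterates obey the integral bound in (5.6), with no constant term. Their $p$-th moments therefore decay factorially. We obtain a unique solution $U=\mathcal Vs$, linear in $s$, with
$$
\mathbb E\sup_t\big(|U_t(0)|+\|U_t\|\big)^p\le C\,\mathbb E\sup_t\|s_t\|_{\mathbb S}^p .
$$
Multiplying by indicators of $\mathcal F_0$-events shows that this also holds conditionally on $\mathcal F_0$.

Let $s^i$ be the state of the single neuron $\bar X^i$ minus the limiting state $S$, and put
$$
Y^i=s^i+\mathcal S\mathcal Vs^i .
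$$
By Lemma 3.1 and the conditional bound, $\mathbb E\sup_{t<\theta^0}\|Y^i_t\|_{\mathbb S}^2\le C\,\mathbb E(1+X_0)^2<\infty$. Given $W^0$, the $Y^i$ are independent and identically distributed. They are also centred, because $\mathbb E[s^i\mid W^0]=0$ by Theorem 2.2, and this conditional expectation commutes with each Picard step. By the central limit theorem in Hilbert space, it remains to show that
$$
\sqrt N(S^N-S)-N^{-1/2}\sum_{i=1}^NY^i\to0\quad\text{in }L^2(0,\theta^0;\mathbb S),\text{ in probability}. \tag{6.2}
$$

*Step 2: the error in the linearisation.* Put
$$
\bar s^N=N^{-1/2}\sum_{i=1}^Ns^i,\qquad\mathsf U^N=\sqrt N(U^N-\bar U^N).
$$
View $\Delta^N$ as a state with last coordinate zero. Then
$$
\mathsf S^N:=\sqrt N(S^N-S)=\bar s^N+\mathcal S\mathsf U^N+\Delta^N .
$$
By Theorem 2.3, Remark 5.4 and Lemma 3.4, all these terms are tight in the uniform norm. Stop at a time $\theta\le\theta^0$ before which they are bounded and (3.2) holds.

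The process $\mathsf U^N$ solves (4.10) in the limiting environment. Its forcing is (6.1), evaluated at $(s,U)=(\bar s^N,\mathsf U^N)$, plus the following errors:

- the terms $(b,\frac12\sigma^2,\rho\sigma)\Delta^N$;
- the drift error $\big(\sqrt N(b^N-b)-b^{(1)}[\mathsf S^N]\big)\nu^N+b^{(1)}[\mathsf S^N](\nu^N-\nu)+b^{(1)}[\Delta^N]\nu$, and its analogue for $\rho$;
- the terms $g^i=N^{-1/2}\sigma\big(\sqrt{1-(\rho^N)^2}\,\delta_{X^i}-\sqrt{1-\rho^2}\,\delta_{\bar X^i}\big)$.

We claim that their total size satisfies $\mathbb E\int_0^\theta(\Theta^{\varepsilon_0})^2dt\to0$. For the first group, use (4.8) and Lemma 6.1.

For the other two groups, (3.2) and Lemma 3.2 bound $\mathbb E\int_0^\theta\langle\nu^N+\bar\nu^N+\nu,(w/\ell)^{4/3}\rangle dt$, which provides uniform integrability. The map $y\mapsto A_{\varepsilon_0}\delta_y$ is continuous from $(0,\infty)$ to $H$. Hence Lemma 6.1 and exchangeability give
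$$
\mathbb E\int_0^\theta\frac1N\sum_i\|A_{\varepsilon_0}(\delta_{X^i}-\delta_{\bar X^i})\|^2dt\to0 .
$$
Since $\rho^N\to\rho$, this handles the third group. Conditional independence gives $\mathbb E\int_0^{\theta^0}\|A_{\varepsilon_0}(\bar\nu^N-\nu)\|^2dt\le C/N$. Together with the last display and (4.8), this handles the terms containing $\nu^N-\nu$. In the remaining terms, the coefficient of $\nu^N$ or $\nu$ is bounded, and its uniform norm tends to zero in measure, by differentiability or by Lemma 6.1. The claim follows.

*Step 3: conclusion.* Let $\tilde{\mathsf U}^N$ solve (4.10) with the same forcing as $\mathsf U^N$, but with the errors removed. Put $r^N=\mathsf U^N-\tilde{\mathsf U}^N$. We have $|r^N(0)|+\|r^N\|\le C\|A_{\varepsilon_0}r^N\|_1$, so the variational estimate gives
$$
\mathbb E\int_0^\theta\big(|r^N_t(0)|+\|r^N_t\|\big)^2dt\to0. \tag{6.3}
$$
Proposition 4.2(b) bounds $\tilde{\mathsf U}^N$ uniformly in time, in $L^p$. After one more stopping, we may therefore assume that $\mathcal Sr^N$ is bounded.

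The difference $\tilde{\mathsf U}^N-\mathcal V\bar s^N$ has the forcing (6.1) with $s=0$, plus a term linear in $r^N$. That term has size at most $\alpha^N_t(G^\nu_t)^{1/2}$, where $\alpha^N$ is bounded. Also $\alpha^N\to0$ in measure, by (6.3) and Young's inequality for the convolutions with $\pi$ and $d\mathfrak K$.

The measure $d\Gamma\,d\mathbb P$ on $[0,\theta^0)$ is finite, absolutely continuous with respect to $dt\,d\mathbb P$, and independent of $N$. Hence $\mathbb E\int_0^\theta(\alpha^N)^pd\Gamma\to0$. The Grönwall argument (5.6) now shows that $\tilde{\mathsf U}^N-\mathcal V\bar s^N$ and its boundary value tend to zero, uniformly in time and in probability.

The left side of (6.2) equals $\mathcal S(\mathsf U^N-\mathcal V\bar s^N)+\Delta^N$. So (6.2) follows from this convergence, (6.3) and Lemma 6.1. ∎
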